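\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intb}{\int_{\partial\Omega}}
\newcommand{\BVb}{BV(\Omega)\cap L^\infty(\Omega)}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Singular mean curvature problems by direct minimization]
{Bounded solutions for singular mean curvature problems by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

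\keywords{prescribed mean curvature, singular equations, functions of bounded variation, convex duality}
\subjclass[2020]{35J93, 35J75, 49Q05}

\begin{abstract}
We give a short proof of a theorem of Giachetti, Oliva and Petitta on the existence of bounded solutions to the Dirichlet problem for graphs with prescribed mean curvature $h(u)f$, where $h$ is continuous and may blow up at zero. No approximating problem is used: we minimize one functional, differentiate it by Fatou's lemma, and obtain the vector field from the Hahn--Banach theorem. The same argument covers nonnegative data in $L^N(\Omega)$ and in $L^{N,\infty}(\Omega)$, with the original constants. It needs no growth condition on $h$ at zero, and the solution always belongs to $BV(\Omega)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider, on a bounded Lipschitz open set $\Omega\subset\R^N$, the problem
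\begin{equation}\label{pbh}
\begin{cases}
\displaystyle-\dive\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $f\ge0$ and $h:[0,\infty)\to[0,\infty]$ satisfies
\begin{equation}\label{h}
h\text{ is continuous},\qquad h<\infty\text{ on }(0,\infty),\qquad
h(\infty):=\limsup_{s\to\infty}h(s)<\infty .
\end{equation}
One looks for a graph whose mean curvature depends on its height, and may become infinite as the height goes to zero.

The case $h\equiv1$ has a long history. Serrin \cite{Se} related classical solvability to the curvature of $\partial\Omega$. Giaquinta \cite{Gia} and Giusti \cite{G76} found generalized solutions by minimization in $BV(\Omega)$, under the non-extremality condition $|\int_Ef|\le(1-\varepsilon_0)\Per(E)$ for $E\subset\Omega$. Variational methods for right-hand sides depending on $u$ can be found, for instance, in \cite{Ge,Mi,OO}.

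Singular nonlinearities were treated by Giachetti, Oliva and Petitta \cite{GOP}. They assume, besides \eqref{h}, that $h(0)\ne0$ and that $h(s)\le cs^{-\gamma}$ near zero for some $\gamma>0$. Their main result \cite[Theorem 4.3]{GOP} states that, if $f\in L^N(\Omega)$ is positive and
\begin{equation}\label{smallN}
\mathcal S_1\,h(\infty)\,\|f\|_{L^N(\Omega)}<1,
\end{equation}
where $\mathcal S_1$ is the Sobolev constant of $BV$, then \eqref{pbh} has a bounded weak solution $u\in BV_{\rm loc}(\Omega)$ with $u^{\max(1,\gamma)}\in BV(\Omega)$. They also state extensions to nonnegative data in $L^N(\Omega)$ and in $L^{N,\infty}(\Omega)$. Their proof truncates $h$, adds a $p$-Laplacian to the operator and lets $p\to1^+$. This requires uniform local and global estimates, a control of the region where the approximate solutions are small, and separate passages to the limit in the equation, in the identification of the vector field and in the boundary condition. The $p$-Laplace approximation is also the usual tool for singular $1$-Laplace problems, from \cite{DGOP} to the recent paper \cite{CP}.

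\medskip

Our aim is to prove these results with no approximation of the problem. In $BV(\Omega)$ the boundary condition is only a penalization, and lifting a nonnegative function by a constant $\delta$ costs exactly $\delta\Per(\Omega)$. This has two consequences. First, positive constants have finite energy however singular $h$ is, so the energy can be minimized directly. Second, at an arbitrarily small cost, it suffices to vary the minimizer $u$ towards functions that are bounded away from zero. Along such variations the singular term has a sign, and Fatou's lemma applies. It follows that $u$ also minimizes the \emph{convex} functional in which $h(u)f$ is frozen. The Hahn--Banach theorem then gives the vector field, and one application of Green's formula identifies it and yields the boundary condition.

The separate tools are known. Duality for the area functional goes back to Temam \cite{T}, see also \cite[Chapter V]{ET}; its formulation through Anzellotti's pairing is developed in \cite{ACM,BS,SS}. The work closest to our Section \ref{sec3} is that of Leonardi and Comi \cite{LC}, who solve the equation with a measure datum, independent of $u$, by minimization followed by duality. Freezing the right-hand side is a standard device, see e.g.\ \cite{MV}. Variational methods for singular semilinear equations appear in \cite{LS,SWL,CD}, and the use of one-sided variations with Fatou's lemma comes from that literature. Our $L^\infty$ bound is a differential form of Stampacchia's argument \cite{St}. Finally, Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} discovered, by a different method, that for the $1$-Laplacian the growth of $h$ at zero is irrelevant to existence in $BV(\Omega)$, and they pointed out that their method can be adapted to the mean curvature operator. What we add is the observation above, which reduces the singular problem directly to a convex one.

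\medskip

Section \ref{sec2} recalls standard facts on $BV$ functions. Section \ref{sec3} deals with a datum independent of $u$. The main result is Theorem \ref{main}; its whole proof consists of Lemmas \ref{bound} and \ref{dual} and of Section \ref{proofmain}. Section \ref{sec5} checks that it contains the extensions stated in \cite{GOP}, and discusses the smallness condition.

\subsection*{Notation}
Throughout, $N\ge2$. We write $|E|$ for the Lebesgue measure of $E$, $\Per(E)$ for its perimeter in $\R^N$, and $\omega_N$ for the measure of the unit ball. The number $R$ is defined by $|\Omega|=\omega_NR^N$. The isoperimetric inequality for bounded sets reads
\begin{equation}\label{iso}
|E|^{1-\frac1N}\le\mathcal S_1\Per(E),\qquad \mathcal S_1=\big(N\omega_N^{1/N}\big)^{-1}.
\end{equation}
For $k\ge0$ we set $T_k(s)=\max(-k,\min(s,k))$ and $G_k(s)=s-T_k(s)$. Integrals on $\partial\Omega$ are taken with respect to $\HH$, and a $BV$ function and its trace have the same name. We agree that $0\cdot\infty=0$; in particular $h(u)f=0$ where $f=0$.

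\section{Basic tools}\label{sec2}

\subsection{$BV$ functions and the area functional}
Our references are \cite[Chapter 3]{AFP} and \cite{G84}. For $v\in BV(\Omega)$ write $Dv=\nabla v\,\mathcal L^N+D^sv$. The gradient is local: $\nabla v=\nabla w$ a.e.\ on $\{v=w\}$. The total variation of the $\R^{N+1}$-valued measure $(\mathcal L^N,Dv)$ is
$\sqrt{1+|Dv|^2}=\sqrt{1+|\nabla v|^2}\,\mathcal L^N+|D^sv|$. We set
\[
\|v\|:=\into|Dv|+\intb|v|,\qquad \A(v):=\into\sqrt{1+|Dv|^2}+\intb|v| .
\]
The functional $\A$ is convex and lower semicontinuous for the $L^1(\Omega)$ convergence, and its sublevel sets are compact in $L^1(\Omega)$. Since $\|v\|$ is the total variation in $\R^N$ of the extension of $v$ by zero, the coarea formula gives
\begin{equation}\label{coarea}
\|v\|=\int_0^\infty p_v(t)\,dt,\qquad p_v(t):=\Per(\{v>t\})+\Per(\{v<-t\}).
\end{equation}
We need two consequences. The first concerns the size of a datum $f\in L^1(\Omega)$, which we measure by
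\[
\Lambda(f):=\sup\left\{\frac{1}{\Per(E)}\int_E|f|\ :\ E\subset\Omega,\ 0<\Per(E)<\infty\right\}.
\]
The layer-cake formula with \eqref{coarea}, and H\"older's inequality with \eqref{iso}, give respectively
\begin{equation}\label{Lambda}
\into|fv|\le\Lambda(f)\|v\|\qquad\text{and}\qquad\Lambda(f)\le\mathcal S_1\|f\|_{L^N(\Omega)}.
\end{equation}
The second concerns truncations. We have
\begin{equation}\label{rho}
\A(v)=\|v\|+\into\rho(\nabla v),\qquad\rho(\xi):=\sqrt{1+|\xi|^2}-|\xi|\in(0,1].
\end{equation}
By \eqref{coarea}, $\|T_k(v)\|=\int_0^kp_v$ and $\|G_k(v)\|=\int_k^\infty p_v$. By locality, $\nabla T_k(v)=\nabla v$ a.e.\ on $\{|v|\le k\}$. Hence
\begin{equation}\label{trunc}
\A(T_k(v))+\|G_k(v)\|\le\A(v)+|\{|v|>k\}|.
\end{equation}

\subsection{Anzellotti's pairing}
Let $z\in L^\infty(\Omega)^N$ satisfy $|z|\le1$ and $\dive z\in L^1(\Omega)$, and let $v\in\BVb$. It is proved in \cite[Section 1]{An} that the distribution
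\[
\langle(z,Dv),\varphi\rangle:=-\into v\varphi\dive z-\into v\,z\cdot\nabla\varphi,\qquad\varphi\in C^1_c(\Omega),
\]
is a measure with $|(z,Dv)|\le|Dv|$, that $z$ has a normal trace $[z,\nu]$ on $\partial\Omega$ with $|[z,\nu]|\le1$, and that Green's formula holds:
\begin{equation}\label{green}
\into v\dive z+\into(z,Dv)=\intb v[z,\nu].
\end{equation}
Moreover,
\begin{equation}\label{CS}
(z,Dv)+\sqrt{1-|z|^2}\le\sqrt{1+|Dv|^2}\qquad\text{as measures in }\Omega.
\end{equation}
To see this, let $0\le\varphi\in C_c^1(\Omega)$ and let $v_\varepsilon=\eta_\varepsilon*v$ be a mollification of $v$. For small $\varepsilon$, the Cauchy--Schwarz inequality in $\R^{N+1}$ gives, on the support of $\varphi$,
\[
z\cdot\nabla v_\varepsilon+\sqrt{1-|z|^2}\le|(1,\nabla v_\varepsilon)|\le\eta_\varepsilon*\sqrt{1+|Dv|^2}.
\]
Multiply by $\varphi$, integrate and let $\varepsilon\to0$. An integration by parts and dominated convergence show that $\into\varphi\,z\cdot\nabla v_\varepsilon\to\langle(z,Dv),\varphi\rangle$, and \eqref{CS} follows.

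\section{The case of a datum independent of the solution}\label{sec3}

For $g\in L^1(\Omega)$, of any sign, we consider
\begin{equation}\label{pb}
\begin{cases}
\displaystyle-\dive\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=g&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The notion of solution is that of \cite[Definition 3.1]{GOP}, restricted to bounded functions.

\begin{defin}\label{def}
A function $u\in\BVb$ is a solution to \eqref{pb} if there is $z\in L^\infty(\Omega)^N$, with $|z|\le1$, such that
\begin{align}
&-\dive z=g&&\text{in }\mathcal D'(\Omega),\label{d1}\\
&(z,Du)=\sqrt{1+|Du|^2}-\sqrt{1-|z|^2}&&\text{as measures in }\Omega,\label{d2}\\
&|u|+u[z,\nu]=0&&\HH\text{-a.e.\ on }\partial\Omega.\label{d3}
\end{align}
\end{defin}

By \eqref{Lambda}, the next result contains \cite[Theorem 3.3]{GOP}.

\begin{theorem}\label{lin}
If $\Lambda(g)<1$, then \eqref{pb} has a solution.
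\end{theorem}

It rests on two lemmas, which are all that Section \ref{sec4} uses from this section. The first is an $L^\infty$ bound.

\begin{lemma}\label{bound}
Let $u\in BV(\Omega)$, $k_0\ge0$ and $0\le\theta<1$. Assume that
\[
\A(u)\le\A(T_k(u))+\theta\|G_k(u)\|\qquad\text{for every }k\ge k_0 .
\]
Then $|u|\le k_0+R/(1-\theta)$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Define $r(k)\ge0$ by
\[
\omega_Nr(k)^N=(1-\theta)\|G_k(u)\|=(1-\theta)\int_k^\infty p_u(t)\,dt .
\]
By the assumption and \eqref{trunc}, $\omega_Nr(k)^N\le|\{|u|>k\}|$ for $k\ge k_0$. Therefore $r(k_0)\le R$ and, by \eqref{iso},
\[
p_u(k)\ge\Per(\{|u|>k\})\ge N\omega_Nr(k)^{N-1}.
\]
As long as it is positive, $r$ is locally absolutely continuous and $N\omega_Nr^{N-1}r'=-(1-\theta)p_u$ a.e., so that $r'\le-(1-\theta)$. Hence $r(k)=0$, that is $G_k(u)=0$, for $k=k_0+R/(1-\theta)$.
\end{proof}

The second lemma identifies solutions with minimizers.

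\begin{lemma}\label{dual}
Let $g\in L^1(\Omega)$ and $u\in\BVb$. If
\begin{equation}\label{min}
\A(u)-\into gu\le\A(v)-\into gv
\end{equation}
for every $v\in C^1_c(\Omega)$, then $u$ is a solution to \eqref{pb}. Conversely, a solution satisfies \eqref{min} for every $v\in\BVb$.
\end{lemma}

\begin{proof}
For any field $z$ with $|z|\le1$ satisfying \eqref{d1}, and any $v\in\BVb$, formula \eqref{green} can be written as
\begin{multline}\label{gap}
\A(v)-\into gv-\into\sqrt{1-|z|^2}\\
=\into\Big(\sqrt{1+|Dv|^2}-\sqrt{1-|z|^2}-(z,Dv)\Big)+\intb\big(|v|+v[z,\nu]\big).
\end{multline}
On the right we integrate a nonnegative measure, by \eqref{CS}, and a nonnegative function. So \eqref{gap} is nonnegative, and it vanishes exactly when $v$ satisfies \eqref{d2} and \eqref{d3}. This proves the converse statement.

Now assume \eqref{min} on $C_c^1(\Omega)$, and let $m$ be the infimum of its right-hand side over $C^1_c(\Omega)$, which is then finite. Taking $v=\varphi/t$ we find
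\begin{equation}\label{hom}
tm+\into g\varphi\le\into\sqrt{t^2+|\nabla\varphi|^2}\qquad\text{for all }\varphi\in C_c^1(\Omega),\ t>0 .
\end{equation}
Letting $t\to0$ gives $\into g\varphi\le\into|\nabla\varphi|$. Hence $m\ge0$, and \eqref{hom} holds for $t\le0$ as well. Thus $(t,\nabla\varphi)\mapsto tm+\into g\varphi$ is a linear functional of norm at most $1$ on a subspace of $L^1(\Omega;\R^{N+1})$. By the Hahn--Banach theorem it is represented by some $(z_0,z)\in L^\infty(\Omega;\R^{N+1})$ with $z_0^2+|z|^2\le1$:
\[
tm+\into g\varphi=\into\big(tz_0+z\cdot\nabla\varphi\big)\qquad\text{for all }\varphi\in C_c^1(\Omega),\ t\in\R .
\]
The choice $t=0$ gives \eqref{d1}. The choice $t=1$, $\varphi=0$ gives
\[
\A(u)-\into gu\le m=\into z_0\le\into\sqrt{1-|z|^2}.
\]
So \eqref{gap} vanishes for $v=u$, and \eqref{d2} and \eqref{d3} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Fix $M>R/(1-\Lambda(g))$. By the direct method, $\A(v)-\into gv$ has a minimizer $u$ among the $v\in BV(\Omega)$ with $|v|\le M$. Comparing $u$ with $T_k(u)$ and using \eqref{Lambda}, we can apply Lemma \ref{bound} with $k_0=0$ and $\theta=\Lambda(g)$. Thus $\|u\|_{L^\infty(\Omega)}<M$. By convexity \eqref{min} then holds for every $v\in\BVb$, and Lemma \ref{dual} applies.
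\end{proof}

\section{The case of a general nonlinearity}\label{sec4}

We turn to problem \eqref{pbh}, with $0\le f\in L^1(\Omega)$ and $h$ as in \eqref{h}.

\begin{defin}\label{defh}
A nonnegative $u\in\BVb$ is a solution to \eqref{pbh} if $g:=h(u)f$ belongs to $L^1(\Omega)$ and $u$ is a solution to \eqref{pb} with this datum.
\end{defin}

\begin{remark}\label{compare}
For $f>0$, \cite[Definition 4.1]{GOP} asks that $0\le u\in BV_{\rm loc}(\Omega)$ and $h(u)f\in L^1_{\rm loc}(\Omega)$, that \eqref{d1} and \eqref{d2} hold with $g=h(u)f$ for a field $|z|\le1$ whose divergence is a finite measure, and that
\begin{equation}\label{alt}
\lim_{\varepsilon\to0}\fint_{\Omega\cap B(x,\varepsilon)}u=0\quad\text{or}\quad[z,\nu](x)=-1\qquad\text{for $\HH$-a.e.\ }x\in\partial\Omega .
\end{equation}
For $u\in\BVb$ this is equivalent to Definition \ref{defh}. Indeed, $\dive z$ is a finite measure exactly when $h(u)f\in L^1(\Omega)$. Moreover the limit in \eqref{alt} is $\HH$-a.e.\ the trace of $u$ \cite[Theorem 3.87]{AFP}, so \eqref{alt} is \eqref{d3}. Note also that $u^\sigma\in BV(\Omega)$ for every $\sigma\ge1$, since $s\mapsto s^\sigma$ is Lipschitz on bounded subsets of $[0,\infty)$.
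\end{remark}

Here is the main result. By \eqref{Lambda} and Remark \ref{compare}, it contains \cite[Theorem 4.3]{GOP}.

\begin{theorem}\label{main}
Let $h$ satisfy \eqref{h}, and let $0\le f\in L^1(\Omega)$ be such that
\begin{equation}\label{small}
\Lambda(f)<\infty\qquad\text{and}\qquad h(\infty)\Lambda(f)<1 .
\end{equation}
Then \eqref{pbh} has a solution $u\in\BVb$. In particular, this is the case if $0\le f\in L^N(\Omega)$ satisfies \eqref{smallN}.
\end{theorem}

We also recover the uniqueness result \cite[Theorem 4.4]{GOP}.

\begin{theorem}\label{uniq}
If $h$ is strictly decreasing and $f>0$ a.e., then \eqref{pbh} has at most one solution in $\BVb$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
By \eqref{small} there are $k_0,L>0$ such that $h\le L$ on $[k_0,\infty)$ and $\theta:=L\Lambda(f)<1$. Fix $M>k_0+R/(1-\theta)$ and set
\[
H(s):=\int_s^Mh,\qquad J(v):=\A(v)+\into fH(v),\qquad K:=\{v\in BV(\Omega):0\le v\le M\}.
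\]
The function $H:[0,M]\to[0,\infty]$ is continuous, and it is finite except possibly at $0$.

\medskip
\noindent\emph{Step 1. A minimizer.} The constant $M$ belongs to $K$, and $J(M)=|\Omega|+M\Per(\Omega)<\infty$. Since $\A\le J$, a minimizing sequence in $K$ has a subsequence that converges in $L^1(\Omega)$ and a.e.\ to some $u\in K$. By the lower semicontinuity of $\A$ and Fatou's lemma, $u$ minimizes $J$ on $K$. In particular $fH(u)\in L^1(\Omega)$.

\medskip
\noindent\emph{Step 2. The upper constraint is not active.} For $k\ge k_0$ we have $H(T_k(u))\le H(u)+LG_k(u)$. So $J(u)\le J(T_k(u))$ and \eqref{Lambda} give
\[
\A(u)\le\A(T_k(u))+L\into fG_k(u)\le\A(T_k(u))+\theta\|G_k(u)\| .
\]
By Lemma \ref{bound}, $u\le k_0+R/(1-\theta)<M$.

\medskip
\noindent\emph{Step 3. Variations away from zero.} Let $w\in\BVb$ satisfy $w\ge\delta$ for some $\delta>0$. By Step 2, $u_t:=u+t(w-u)$ belongs to $K$ for small $t>0$. From $J(u)\le J(u_t)$ and the convexity of $\A$ we get
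\[
\into fq_t\le\frac{\A(u_t)-\A(u)}{t}\le\A(w)-\A(u),\qquad\text{where }q_t:=\frac1t\int_u^{u_t}h(s)\,ds .
\]
Where $w\ge u$, we have $q_t\ge0$. Where $w<u$, we have $\delta\le u_t\le u\le M$, and so $q_t\ge-M\max_{[\delta,M]}h$. Moreover $q_t\to h(u)(w-u)$ pointwise as $t\to0^+$, by the continuity of $h$; the limit is $+\infty$ where $h(u)=\infty$, since there $u=0<w$. As $f\in L^1(\Omega)$, Fatou's lemma applies. With $g:=h(u)f\ge0$, it gives
\begin{equation}\label{key}
\into g\,(w-u)\le\A(w)-\A(u).
\end{equation}

\medskip
\noindent\emph{Step 4. Conclusion.} Taking $w=u+1$ in \eqref{key} we find $\into g\le\Per(\Omega)$, so that $g\in L^1(\Omega)$. Given $v\in C_c^1(\Omega)$, take $w=|v|+\delta$. Since $g\ge0$ and $v\le w$,
\[
\into g\,(v-u)\le\A(|v|+\delta)-\A(u)=\A(v)+\delta\Per(\Omega)-\A(u).
\]
Letting $\delta\to0$ we obtain \eqref{min}. By Lemma \ref{dual}, $u$ is a solution to \eqref{pbh}.\qed

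\subsection{Proof of Theorem \ref{uniq}}
Let $u_1,u_2$ be solutions and let $g_i=h(u_i)f$. By Lemma \ref{dual}, each $u_i$ satisfies \eqref{min}, with datum $g_i$, when $v$ is the other solution. Adding the two inequalities gives
\[
\into(g_1-g_2)(u_2-u_1)\le0 .
\]
The integrand is positive a.e.\ on $\{u_1\ne u_2\}$, so this set is negligible.\qed

\section{Extensions, examples and remarks}\label{sec5}

\subsection{Sources that may vanish}
Theorem \ref{main} already allows $f$ to vanish. For such data, however, \cite[Definition 5.1]{GOP} uses a different formulation, and we check that our solution satisfies it. Let $\sigma=\max(1,\gamma)$, and let $\Psi(u)=1$ if $h(0)<\infty$ and $\Psi(u)=\chi_{\{u>0\}}$ otherwise. That definition asks for a bounded $0\le u\in BV_{\rm loc}(\Omega)$ with $u^\sigma\in BV(\Omega)$ and $h(u)f\in L^1_{\rm loc}(\Omega)$, and for a field $|z|\le1$ whose divergence is locally a measure, such that \eqref{d2} holds and
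\begin{equation}\label{gopdef}
\Psi(u)\in BV_{\rm loc}(\Omega),\qquad-\Psi(u)^*\dive z=h(u)f,\qquad u^\sigma+[u^\sigma z,\nu]=0\ \text{ on }\partial\Omega .
\end{equation}
Here $^*$ denotes the precise representative.

\begin{theorem}\label{nonneg}
A solution in the sense of Definition \ref{defh} satisfies \eqref{gopdef} for every $\sigma\ge1$.
\end{theorem}

The first condition in \eqref{gopdef} comes from a strong maximum principle.

\begin{lemma}\label{smp}
Let $u\ge0$ be a solution to \eqref{pb} with $0\le g\in L^1(\Omega)$. Then $D\chi_{\{u>0\}}=0$ in $\Omega$.
\end{lemma}

\begin{proof}
For nonnegative $v,w\in BV(\Omega)$ one has the well-known inequality
\[
\A(\max(v,w))+\A(\min(v,w))\le\A(v)+\A(w).
\]
Indeed, in \eqref{rho} the first term satisfies it by \eqref{coarea} and $\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F)$, while the second satisfies it with equality, by locality.

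Let $U\subset\subset\Omega$ be open, and let $0\le\varphi\in C_c^1(\Omega)$ be equal to $1$ on $U$. For $\delta>0$ set $v_\delta=\min(u,\delta\varphi)$. Since $g\ge0$, Lemma \ref{dual} gives $\A(u)\le\A(\max(u,\delta\varphi))$. Hence
\[
\A(v_\delta)\le\A(\delta\varphi)\le|\Omega|+C\delta^2,\qquad C:=\frac12\into|\nabla\varphi|^2 .
\]
In $U$, the gradient $\nabla v_\delta$ vanishes a.e.\ outside $E_\delta:=\{0<u<\delta\}$. For $0<\lambda\le1$ we have $\lambda|\xi|\le\sqrt{1+|\xi|^2}-1+\lambda^2$. Using this on $U\cap E_\delta$ we obtain
\[
\lambda\int_U|Dv_\delta|\le\A(v_\delta)-|\Omega|+\lambda^2|E_\delta|\le C\delta^2+\lambda^2|E_\delta| .
\]
Fix $\tau>0$ and take $\lambda=\tau\delta$, with $\delta$ small. Then $\int_U|D(v_\delta/\delta)|\le C/\tau+\tau|E_\delta|$. As $\delta\to0$, we have $|E_\delta|\to0$ and $v_\delta/\delta\to\chi_{\{u>0\}}$ in $L^1(U)$. Thus $\int_U|D\chi_{\{u>0\}}|\le C/\tau$, and $\tau$ is arbitrary.
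\end{proof}

\begin{proof}[Proof of Theorem \ref{nonneg}]
By Lemma \ref{smp}, $\Psi(u)$ is locally constant. If $h(0)=\infty$, the integrability of $h(u)f$ forces $f=0$, and hence $\dive z=0$, a.e.\ on $\{u=0\}$. So in all cases $-\Psi(u)^*\dive z=-\dive z=h(u)f$. Finally, $[vz,\nu]=v[z,\nu]$ for every $v\in\BVb$ by \cite[Lemma 5.6]{C}. Therefore $u^\sigma+[u^\sigma z,\nu]=u^\sigma(1+[z,\nu])=0$ by \eqref{d3}.
\end{proof}

Theorems \ref{main} and \ref{nonneg} together give \cite[Theorem 5.2]{GOP}. Lemma \ref{smp} also shows that, when $h(0)=\infty$, the solution is positive a.e.\ in every connected component of $\Omega$ on which $f\not\equiv0$.

\subsection{Data in the Marcinkiewicz space $L^{N,\infty}(\Omega)$}
Let
\[
\|f\|_{L^{N,\infty}(\Omega)}=\sup_{t>0}t\,|\{|f|>t\}|^{1/N},\qquad
\tilde{\mathcal S}_1=\big((N-1)\omega_N^{1/N}\big)^{-1}.
\]
The following statement contains \cite[Theorem 5.3]{GOP}.

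\begin{theorem}
Let $h$ satisfy \eqref{h}, and let $0\le f\in L^{N,\infty}(\Omega)$ satisfy $\tilde{\mathcal S}_1h(\infty)\|f\|_{L^{N,\infty}(\Omega)}<1$. Then \eqref{pbh} has a solution $u\in\BVb$, and it satisfies \eqref{gopdef}.
\end{theorem}

\begin{proof}
Let $a=\|f\|_{L^{N,\infty}(\Omega)}$. For $E\subset\Omega$, by \eqref{iso},
\[
\int_Ef\le\int_0^\infty\min\big(|E|,a^Nt^{-N}\big)\,dt=\frac{N}{N-1}\,a\,|E|^{1-\frac1N}\le\tilde{\mathcal S}_1\,a\Per(E).
\]
So \eqref{small} holds, and Theorems \ref{main} and \ref{nonneg} apply.
\end{proof}

\subsection{The smallness condition, and an example}
Condition \eqref{small} is close to being necessary. If $u$ is a solution to \eqref{pbh} and $E\subset\Omega$ has finite perimeter, then \eqref{min} with $v=u+\chi_E$ gives $\int_Eh(u)f\le\Per(E)$. Hence, if $h\ge h(\infty)$, as happens when $h$ is nonincreasing, a solution can exist only if $h(\infty)\Lambda(f)\le1$. The condition also admits data outside $L^{N,\infty}(\Omega)$.

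\begin{example}
Let $\Omega$ be the unit ball, $h(s)=e^{1/s}$ and $f(x)=\lambda|x_1|^{-\alpha}$, with $1/N<\alpha<1$ and $0<\lambda<1-\alpha$. Then $f\notin L^{N,\infty}(\Omega)$, and $h$ grows at zero faster than any power. On the other hand $f=\frac{\lambda}{1-\alpha}\dive z$, where $z=\sgn(x_1)|x_1|^{1-\alpha}e_1$ satisfies $|z|\le1$. Formula \eqref{green} with $v=\chi_E$ gives $\Lambda(f)\le\lambda/(1-\alpha)<1$. Since $h(\infty)=1$, Theorems \ref{main} and \ref{uniq} show that \eqref{pbh} has exactly one solution in $\BVb$.
\end{example}

\end{document}
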